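# From Zones to Hubs: How Many Prices Does an Electricity Market Need?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nodal electricity markets quote a price at every bus, and zonal markets quote one per zone. We determine how many locational prices are needed to retain a fraction $1-\varepsilon$ of nodal welfare when the price structure is fixed before the bids are known. Let $r$ be the size of the system divided by the largest transfer that the network can carry between every pair of buses. On every DC network, $O(r/\varepsilon)$ hub prices suffice, however many buses and lines there are. Each bus pays a fixed average of the hub prices, and the market clears at a physically feasible competitive equilibrium with cost recovery and revenue adequacy. The result covers convex bids that allow abstention, including multi-period conic bids. In the worst case, no linear price design improves on it by more than a constant factor. Zones can be far less economical. The worst-case number needed is $\Theta(r/\varepsilon)$ on radial networks, $(r/\varepsilon)^2$ up to a squared logarithm on planar networks, and $\exp(\Theta(r/\varepsilon))$ in general. The hubs arise as an undominated committee in an election whose voters are random walks on the network.

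**Keywords:** OR in energy; spatial equilibrium; electricity markets; bidding zones; network reduction

## 1. Introduction

In the spatial price equilibrium of Enke (1951) and Samuelson (1952), every location has its own price. Bohn et al. (1984) carried this principle over to electricity, where it became nodal pricing. Ratha et al. (2021) extended nodal pricing to conic bids and to several commodities, so that energy and flexibility are both priced at every bus. Their market supports the efficient dispatch, but its number of prices grows with the network.

Much of the world trades electricity at far fewer prices, by grouping buses into zones. This leads to a basic question of market design. How many prices does a network need, and are zones a good way of using them?

### 1.1 Limitations of Nodal and Zonal Markets

Nodal pricing requires a separate product at each bus, which raises concerns about liquidity and hedging. These concerns grow as flexible resources connect at more locations.

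Zonal pricing has few products, but one congested line can separate the prices of all buses (Hogan, 1999). The choice of zones has been studied through examples (Bjørndal and Jørnsten, 2001), optimization models (Aravena et al., 2021) and data (Dobos et al., 2024). To our knowledge, no general bound relates the number of zones to the welfare that they retain.

### 1.2 Towards Hub Pricing

If only a few known lines can congest, a few prices reproduce the nodal outcome exactly. This observation underlies the proposal of Stoft (1998) and the flow-based rights of Chao et al. (2000). Khanpour et al. (2026) use the same low-rank structure for a given set of binding lines. The observation gives nothing when any line may congest, which is the case we study.

Our design moves each injection to a few hubs, with the weights of Kron reduction (Dörfler and Bullo, 2013). Existing methods choose hubs or retained buses by optimizing over a given network or price history (Borisovsky et al., 2009; Mokhtari et al., 2026). Durfee et al. (2019) choose random terminals to shorten random walks in graph algorithms. We need a different guarantee: the error must be small on every line, and it must not depend on the number of buses. We obtain it from the theory of approximately stable committees (Jiang et al., 2020; Charikar et al., 2025).

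### 1.3 Contributions

From a market design perspective, we give a market with $\lceil 20r/\varepsilon\rceil$ prices per commodity that retains a fraction $1-\varepsilon$ of nodal welfare on every network (Theorems 1 and 2). It needs no redispatch, and it keeps the economic properties that Ratha et al. (2021) sought for the nodal conic market.

From a theoretical perspective, we prove matching upper and lower bounds for hubs and for zones (Theorems 2–4). Table 1 collects them. The only gap beyond constants is a squared logarithm in the planar case.

| Price design | Networks | Prices needed in the worst case |
|---|---|---|
| Hubs, or any linear design | all | $\Theta(\omega)$ |
| Zones | radial | $\Theta(\omega)$ |
| Zones | planar | $\Omega(\omega^2)$ and $O(\omega^2\log^2\omega)$ |
| Zones | all | $\exp(\Theta(\omega))$ |

*Table 1. Number of prices for relative loss at most $\varepsilon$, where $\omega=r/\varepsilon$.*

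From a practitioner's perspective, the results identify what makes zones costly, namely that each bus belongs to exactly one of them. Fractional membership removes this cost. The same hubs also hedge the prices of an unchanged nodal market (Corollary 1).

**Paper organization.** Section 2 describes the market, and Section 3 gives its economic properties and the upper bounds. Section 4 gives the lower bounds, and Section 5 concludes. Appendix A states the known results that we use. Appendix B contains the proofs.

**Notation.** We write $\|\cdot\|_*$ for the dual of a norm $\|\cdot\|$, and $t^+=\max\{t,0\}$. The vector $\mathbf 1_v$ is the indicator of bus $v$. All asymptotic notation hides absolute constants only.

## 2. A Conic Market with Few Prices

### 2.1 Market Setting

**Commodities.** The market trades $D$ commodities, such as energy and flexibility in each hour. A norm $\|\cdot\|$ on $\mathbb R^D$ measures how heavily a bundle loads a line.

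**Market participants.** Participant $i$ is a price taker at bus $v(i)$. Its bid consists of a nonempty compact convex set $X_i\subset\mathbb R^D$ of injections and a continuous convex cost $c_i$ on $X_i$. The welfare of a schedule $x=(x_i)$ is $W(x)=-\sum_i c_i(x_i)$. We write $x_v$ for the total injection at bus $v$.

Each bus has a size $m_v\ge0$, known in advance. We put $M=\sum_v m_v>0$ and $\mu_v=m_v/M$.

- Bids are *admissible* if $\|x_v\|\le m_v$ for every bus and every choice of $x_i\in X_i$.
- Admissible bids are *regular* if $0\in X_i$ and $c_i(0)=0$ for all $i$, and $0$ is interior to $\sum_iX_i$.

Regularity says that everyone may abstain and that small imbalances can be absorbed.

**Electricity network.** The network is a connected simple graph on a set $\mathcal N$ of $N$ buses. Line $\ell$ has susceptance $B_\ell>0$ and limit $s_\ell>0$. In the DC model its flow is
$$f_\ell(x)=\sum_v\psi_\ell(v)\,x_v ,$$
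where $\psi_\ell$ is its row of power transfer distribution factors (PTDFs). A schedule is *feasible* if $x_i\in X_i$ for all $i$, $\sum_ix_i=0$, and $\|f_\ell(x)\|\le s_\ell$ for all $\ell$. The largest feasible welfare is the nodal welfare $W^\star$.

For a line $\ell$ directed from $a$ to $b$, define
$$p_\ell=\psi_\ell(a)-\psi_\ell(b)\in(0,1],\qquad \phi_\ell=\frac{\psi_\ell-\psi_\ell(b)}{p_\ell}.$$
Then $\phi_\ell$ takes values in $[0,1]$, and $p_\ell$ is the largest share of any bilateral transfer that flows on $\ell$. Hence $\min_\ell s_\ell/p_\ell$ is the largest transfer that is feasible between every pair of buses. The *stress* of the network is
$$r=M\max_\ell\frac{p_\ell}{s_\ell}.$$

**Example 1 (Chance constraints).** Let $\xi$ be the vector of standardized forecast errors. Suppose that a participant injects $x^0_t+x^1_t\cdot\xi$ in hour $t$, where $x^1_t$ is an adjustment policy. Take $\|x\|=\max_t\,(|x^0_t|+\kappa\|x^1_t\|_2)$ with a safety parameter $\kappa>0$. Then $\|f_\ell\|\le s_\ell$ is the second-order cone form of the chance constraints on line $\ell$, as in Ratha et al. (2021).

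### 2.2 Price Designs

**Definition 1 (Design).** A *design with $k$ prices* is a $k$-dimensional subspace $U\subseteq\mathbb R^{\mathcal N}$ that contains the constants. For each commodity, the vector of bus prices must lie in $U$. The design may depend on the network, the limits and the sizes, but not on the bids.

A *zonal design* consists of the functions that are constant on each part of a partition of the buses.

A *hub design* is given by a nonempty set $S$ of buses. Consider the random walk that leaves each bus along a line chosen in proportion to susceptance. Let $w_{vh}$ be the probability that the walk from $v$ first meets $S$ at $h$, and put
$$(H_Su)(v)=\sum_{h\in S}w_{vh}\,u(h).$$
The hub design is the range of $H_S$. Each bus therefore pays a fixed convex combination of the hub prices.

**Definition 2 (Efficiency).** At prices $\pi$ and schedule $x$, the lost opportunity cost of participant $i$ is
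$$\mathrm{LOC}_i=\max_{z\in X_i}\{\pi_{v(i)}\cdot z-c_i(z)\}-\big(\pi_{v(i)}\cdot x_i-c_i(x_i)\big).$$
A design is *$\varepsilon$-efficient* if all regular bids admit prices in $U$ and a feasible schedule $x$ with
$$W^\star-W(x)+\sum_i\mathrm{LOC}_i\le\varepsilon W^\star. \tag{1}$$

Our constructions have $\mathrm{LOC}_i=0$. Allowing this term strengthens the lower bounds, which then also cover markets that redispatch participants and compensate them.

### 2.3 Market Clearing with a Given Design

The *error* of a design is
$$\delta(U)=\max_\ell\ \min_{u\in U}\ \sum_v\mu_v\,|\phi_\ell(v)-u(v)|.$$
For each line choose $\tilde\psi_\ell\in U$ such that the margin $e_\ell=\sum_vm_v|\psi_\ell(v)-\tilde\psi_\ell(v)|$ is at most $p_\ell M\delta(U)$. Then
$$\eta:=\max_\ell e_\ell/s_\ell\le r\,\delta(U).$$
Writing $\tilde f_\ell(x)=\sum_v\tilde\psi_\ell(v)x_v$, the operator solves
$$\mathcal M(U):\qquad \max_{x_i\in X_i}\ W(x)\quad\text{s.t.}\quad \sum_ix_i=0\ \ (\lambda),\qquad \|\tilde f_\ell(x)\|\le s_\ell-e_\ell\ \ (\nu_\ell).$$
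It charges the prices
$$\pi_v=\lambda-\sum_\ell\tilde\psi_\ell(v)\,\nu_\ell ,$$
which lie in $U$.

For zones, this is flow-based market coupling with reliability margins. For hubs one can take $\tilde\psi_\ell=H_S\psi_\ell$, which gives a nodal market in which all injections have been moved to the hubs.

## 3. Equilibrium Analysis and the Number of Prices

### 3.1 Economic Properties

The first theorem reduces the economic question to bounding $\delta(U)$.

**Theorem 1 (Economic properties).** *Let the bids be admissible and let $\eta<1$. Suppose that $x$ solves $\mathcal M(U)$ with Lagrange multipliers $(\lambda,\nu)$. Then the following hold.*

1. *Equilibrium: $x$ is feasible in the true network, and $\mathrm{LOC}_i=0$ for all $i$.*
2. *Revenue adequacy: the congestion rent $R=-\sum_v\pi_v\cdot x_v$ is nonnegative.*
3. *Efficiency: $W^\star-W(x)\le\frac{2\eta}{1-\eta}R$.*

*If the bids are regular, then such a solution and multipliers exist, every participant recovers its cost, and $W(x)\ge\frac{1-\eta}{1+\eta}W^\star$. In particular, for $0<\varepsilon<1$, the design is $\varepsilon$-efficient whenever $\delta(U)\le\varepsilon/(2r)$.*

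Statements 1–3 do not require abstention, so they also cover inelastic loads and exogenous wind.

### 3.2 Hub Prices

**Theorem 2 (Hubs).** *For every network, all sizes and every $k\ge1$, there is a set $S$ of at most $k$ buses such that*
$$\sum_v\mu_v\,\big|\phi_\ell(v)-H_S\phi_\ell(v)\big|\le\frac{10}{k}\qquad\text{for every line }\ell.$$
*Consequently, every network has an $\varepsilon$-efficient hub design with at most $\lceil20r/\varepsilon\rceil$ prices.*

The error on a line comes only from walks that reach the line before they reach a hub. We therefore regard each walk as a voter who ranks the buses in order of first visit. A good set of hubs is then a committee that no outside candidate beats among many voters.

**Corollary 1 (Hedging).** *For the hubs of Theorem 2 and all admissible bids, nodal prices $\pi$ with congestion rent $R$ satisfy*
$$\sum_vm_v\Big\|\pi_v-\sum_{h\in S}w_{vh}\pi_h\Big\|_*\le\frac{10r}{k}\,R.$$

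**Remark 1 (Flexibility products).** Take one hour in Example 1, with exogenous wind errors. Suppose that each flexible participant's constraints tighten and its cost rises with $\|x^1\|_2$, and that they depend on $x^1$ in no other way. The hub market sees the wind errors only through their $k$ hub aggregates. Projecting all policies onto the span of these aggregates preserves balance and increases no Euclidean norm. Hence policies need to respond to only $k$ indices. The policy of Ratha et al. (2021), which responds to the total error, is the case $k=1$.

**Remark 2 (Computation).** Theorem 2 is an existence statement. Hubs can be computed in polynomial time at the cost of a logarithmic factor. Let $q_S(u)$ be the probability that a walk started from $\mu$ meets $u$ strictly before $S$. It is obtained by solving a linear system, and $1-q_S(u)$ is a coverage function of $S$. Greedy submodular covering (Wolsey, 1982) reduces $\sum_u(q_S(u)-10/k)^+$ by a factor $1-1/k$ with each added hub. After $\lceil k\ln(Nk)\rceil$ steps, Lemma 1 gives error at most $11/k$.

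### 3.3 Zonal Prices

The number of zones can also be bounded independently of the number of buses, but the bound depends on the topology.

**Theorem 3 (Zones).** *Let $0<\delta\le1/2$. Every network has a zonal design with error at most $\delta$ whose number of zones is*

1. *$O(1/\delta)$ if the network is a tree;*
2. *$O\big((1+g)\,\delta^{-2}\log^2((1+g)/\delta)\big)$ if it embeds in an orientable surface of genus $g$;*
3. *$\exp(O(1/\delta))$ in general.*

Planar networks have $g=0$, and a network drawn with $c$ crossings has $g\le c$. The zones need not be geographically connected.

The second bound rests on the fact that two random level curves of PTDF rows cross $O(1+g)$ times on average. The third rests on a volume estimate obtained from the minors of the PTDF matrix.

## 4. Benchmark Networks

We now give three networks that limit every design of the corresponding type. They use one commodity and linear bids. Fix $r\ge8$ and $0<\varepsilon\le1/100$, and put
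$$n=\lfloor r/(400\varepsilon)\rfloor\ge2 .$$

Each network contains a *spine*, which is a path with unit susceptances on buses $0,1,2,\dots$. Its first and last buses have size 2. A set of *test buses* have equal sizes summing to $r/2$, and all other buses have size zero.

The *base transfer* $x^0$ sends 2 units from the first spine bus to the last. Each spine line has limit equal to its flow under $x^0$, and every other line has limit 2. Below, $\beta>0$ is small enough that all limits are at least 1. Since $M=r/2+4\le r$, the stress is at most $r$.

**The path.** The network is the spine $0,\dots,n+1$. The test buses are $1,\dots,n$.

**The fan.** The spine is $0,1,2$. A *rim* of $n$ lines of susceptance $\beta$ joins bus 0 to bus 1. Put $q=\lfloor n/2\rfloor$. For $i=1,\dots,q$, a *spoke* of $n$ lines of susceptance $\beta^2$ joins bus 2 to the rim bus that is $2i-1$ steps from bus 0. The test buses are the first $q$ buses after the rim on each spoke. This network is planar.

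**The mesh.** The spine is $0,\dots,n$. There is one test bus for each $a\in\{0,1\}^n$. Put
$$F_a(0)=1,\qquad F_a(j)=\frac{n-j+a_j}{n}\quad(1\le j\le n),\qquad F_a(n+1)=0 .$$
The function $F_a$ is nonincreasing. Test bus $a$ is joined to spine bus $i$ with susceptance $\beta\,(F_a(i)-F_a(i+1))$ whenever this is positive.

**Theorem 4 (Lower bounds).** *For sufficiently small $\beta$, the following hold.*

1. *Every $\varepsilon$-efficient design on the path has more than $n/10$ prices.*
2. *Every $\varepsilon$-efficient zonal design on the fan has more than $\frac45\lfloor n/2\rfloor^2$ zones.*
3. *Every $\varepsilon$-efficient zonal design on the mesh has at least $2^{n/4-1}$ zones.*

These bounds hold for every clearing rule, including one that knows all bids. Together with Theorems 1–3, they establish Table 1 for networks of stress at most $r$, as $\omega=r/\varepsilon\to\infty$.

## 5. Concluding Remarks

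The number of prices that a DC network needs is governed by its stress and the tolerated loss, and not by its number of buses. Hubs attain the optimal order on every network. Zones match them on radial networks, need about the square of that number on planar networks, and can need exponentially many in general.

These are worst-case results with untuned constants. For a present-day transmission system, $20r/\varepsilon$ may well exceed the number of buses. The bounds describe how the designs scale, and they do not replace a study of a particular grid.

Three questions remain open. The first is whether the logarithms in the planar bound can be removed. The second is whether connected zones attain the same upper bounds. The third is what survives under AC power flow, where the sensitivities depend on the operating point.

## Appendix A. Random Walks and Committees

### A.1 Electrical networks

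The following facts are standard (Lyons and Peres, 2016, Chapters 2 and 4).

Let $L$ be the weighted Laplacian. A function $u$ is *harmonic* at $v$ if $(Lu)(v)=0$, that is, if $u(v)$ is the susceptance-weighted average of $u$ over the neighbors of $v$. The function $H_Su$ agrees with $u$ on $S$ and is harmonic elsewhere.

For $\ell=(a,b)$, reciprocity gives
$$L\psi_\ell=B_\ell(\mathbf 1_a-\mathbf 1_b). \tag{A.1}$$
Thus $\phi_\ell$ is harmonic outside $\{a,b\}$, with $\phi_\ell(a)=1$ and $\phi_\ell(b)=0$. By the maximum principle, for $0<t<1$ the sets $\{\phi_\ell>t\}$ and $\{\phi_\ell<t\}$ induce connected subgraphs.

Draw a spanning tree $T$ with probability proportional to $\prod_{\ell\in T}B_\ell$. By Burton and Pemantle (1993), $\Pr(E\subseteq T)$ is the principal minor on $E$ of a positive semidefinite matrix with diagonal $(p_\ell)$. Hadamard's inequality then gives
$$\Pr(E\subseteq T)\le\prod_{\ell\in E}p_\ell. \tag{A.2}$$

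We write $\tau_u$ and $\tau_S$ for the first times, possibly zero, at which the walk visits $u$ and $S$.

### A.2 Undominated committees

**Committee theorem** (Charikar et al., 2025, Theorem 2). *Suppose that finitely many voters have strict rankings of finitely many candidates. For every $k\ge1$ there is a set $S$ of at most $k$ candidates such that, for each candidate $u\notin S$, less than a fraction $9.8217/k$ of the voters prefer $u$ to every member of $S$.*

Jiang et al. (2020) first proved a bound of order $1/k$. Song et al. (2026) improve the constant to about $4.91$, which would halve the constants in Theorem 2.

## Appendix B. Proofs

### Proof of Theorem 1

For admissible bids and all $x_i\in X_i$, the triangle inequality gives
$$\|f_\ell(x)-\tilde f_\ell(x)\|\le e_\ell. \tag{B.1}$$
Hence every schedule feasible in $\mathcal M(U)$ is feasible in the true network.

The multiplier conditions say that $x_i$ maximizes $\pi_{v(i)}\cdot z-c_i(z)$ over $X_i$, and that $\nu_\ell\cdot\tilde f_\ell(x)=(s_\ell-e_\ell)\|\nu_\ell\|_*$. The first condition proves statement 1. The second, together with balance, gives
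$$R=\sum_\ell(s_\ell-e_\ell)\|\nu_\ell\|_*\ge0 ,$$
which is statement 2.

Let $\Pi$ be the total profit at $x$, so that $W(x)=\Pi+R$. For any feasible schedule $x'$, (B.1) gives
$$W(x')=\sum_i\big(\pi_{v(i)}\cdot x'_i-c_i(x'_i)\big)+\sum_\ell\nu_\ell\cdot\tilde f_\ell(x')\le\Pi+\sum_\ell(s_\ell+e_\ell)\|\nu_\ell\|_* .$$
Since $e_\ell\le\frac{\eta}{1-\eta}(s_\ell-e_\ell)$, statement 3 follows.

Now let the bids be regular. The zero schedule is feasible, so $\mathcal M(U)$ has a solution by compactness. Let $V(z,d)$ be its optimal value when the constraints are changed to $\sum_ix_i=z$ and $\|\tilde f_\ell(x)+d_\ell\|\le s_\ell-e_\ell$. The function $V$ is concave.

Every $z$ in some ball around zero is a sum of points of the sets $X_i$. Scaling these points towards zero keeps them in $X_i$ and makes all flows uniformly small. Hence $V$ is finite near the origin and has a supergradient $(-\lambda,-\nu)$ there. The supergradient inequality yields the two multiplier conditions.

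Each profit is nonnegative, because abstention earns zero. Thus $R\le W(x)$, and statement 3 gives $W^\star\le\frac{1+\eta}{1-\eta}W(x)$. In particular, $W^\star-W(x)\le2\eta W^\star\le2r\delta(U)W^\star$. ∎

### Proof of Theorem 2

**Lemma 1.** *For every nonempty $S$ and every line $\ell$,*
$$\sum_v\mu_v|\phi_\ell(v)-H_S\phi_\ell(v)|\le\max_{u}\Pr\nolimits_\mu(\tau_u<\tau_S).$$

*Proof.* Let $\ell=(a,b)$, $h=H_S\phi_\ell$ and $d=\phi_\ell-h$. The function $d$ vanishes on $S$, and $Lh$ vanishes outside $S$. Hence $d^\top Lh=0$, and so $\phi_\ell^\top Lh=h^\top Lh\ge0$. By (A.1), this means $h(a)\ge h(b)$.

Since $0\le h\le1$, we obtain
$$|d(a)|+|d(b)|=1-h(a)+h(b)\le1 .$$
The function $d$ is harmonic outside $S\cup\{a,b\}$ and zero on $S$. Stopping the walk at this set gives
$$|d(v)|\le|d(a)|\Pr\nolimits_v(\tau_a<\tau_S)+|d(b)|\Pr\nolimits_v(\tau_b<\tau_S).$$
Averaging over $v$ proves the lemma. ∎

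A walk started from $\mu$ almost surely visits every bus. Ranking the buses by their first visits gives a probability distribution on the finitely many strict rankings. A ranking prefers $u$ to every member of $S$ exactly when $\tau_u<\tau_S$.

Approximate this distribution by rational ones, which are finite elections, and apply the committee theorem. Some set $S$ works for infinitely many of the approximations. In the limit, $\Pr_\mu(\tau_u<\tau_S)\le10/k$ for all $u$. If $S$ is empty, add any bus to it. Lemma 1 gives the error bound, and Theorem 1 gives the efficiency statement. ∎

### Proof of Corollary 1

The nodal market is $\mathcal M(\mathbb R^{\mathcal N})$ with zero margins. Its prices are $\pi=\lambda-\sum_\ell\psi_\ell\nu_\ell$, and its rent is $R=\sum_\ell s_\ell\|\nu_\ell\|_*$. Since $H_S$ preserves constants, Theorem 2 bounds the left side of the corollary by
$$\sum_\ell\frac{10Mp_\ell}{k}\|\nu_\ell\|_*\le\frac{10r}{k}R. \qquad ∎$$

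### Proof of Theorem 3

It suffices to reach error $10\delta$ with the stated numbers of zones.

**Trees.** Here $\phi_\ell$ is the indicator of one side of the line $\ell$. In a depth-first order of the buses, one of the two sides is an interval.

Give each bus with $\mu_v>\delta$ its own zone. Cut the other buses, in depth-first order, into consecutive groups of mass in $[\delta,2\delta)$ and one last group of mass below $\delta$. There are at most $1+1/\delta$ zones. The function $\phi_\ell$ is nonconstant on at most two of them, so the error is at most $4\delta$. This proves statement 1.

**From coverings to zones.** Let $\mathcal F$ be a finite family of functions $\mathcal N\to[0,1]$. For a probability vector $y$ on $\mathcal F$, define the pseudometric
$$d_y(v,v')=\sum_{f\in\mathcal F}y_f\,|f(v)-f(v')|.$$
The next lemma adapts the reweighting method of Chazelle and Welzl (1989).

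**Lemma 2.** *Let $K\ge\delta^{-1}\ln|\mathcal F|$ with $K>0$. Suppose that for every $y$ and every $\rho\in[\delta,\sqrt\delta]$, the buses can be covered by at most $K\delta^2/\rho^2$ sets of $d_y$-diameter at most $\rho$. Then there is a partition into at most $K+1$ zones such that each $f\in\mathcal F$ is within $7\delta$, in $L^1(\mu)$, of a function that is constant on zones.*

*Proof.* Give each bus of mass greater than $1/K$ its own zone. We form the other zones one at a time. Each zone $Z$ has a center $z\in Z$ and contributes the error
$$\Delta_f=\sum_{v\in Z}\mu_v|f(v)-f(z)| .$$
Let $E_f$ be the sum of these errors so far, and let $\Phi=\sum_f\exp(KE_f/2)$.

While the unassigned mass $\Lambda$ is at least $\delta$, put
$$y_f=\exp(KE_f/2)/\Phi,\qquad \rho=\delta/\sqrt\Lambda .$$
The hypothesis gives a cover by at most $K\Lambda$ sets. One of them contains unassigned mass at least $1/K$. Choose among its unassigned buses a zone $Z$ of mass in $[1/K,2/K)$, with any center.

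Then $K\Delta_f/2\le1$ for every $f$, and $\sum_fy_f\Delta_f\le\mu(Z)\rho$. Since $e^t\le1+2t$ on $[0,1]$, this step increases $\ln\Phi$ by at most $K\delta\,\mu(Z)/\sqrt\Lambda$. Over all steps,
$$\sum_Z\frac{\mu(Z)}{\sqrt\Lambda}\le\int_0^1\frac{dt}{\sqrt t}=2 .$$
Therefore
$$E_f\le\frac2K\ln\Phi\le\frac2K\ln|\mathcal F|+4\delta\le6\delta .$$
The remaining buses form one last zone, which adds at most $\delta$ to each error. Every other zone has mass at least $1/K$, so there are at most $K+1$ zones. ∎

**Reducing the number of lines.** Put $k=\lceil10/\delta\rceil$. If $N\le k$, use one zone per bus. Otherwise take the hubs $S$ from the proof of Theorem 2 and enlarge them to exactly $k$ buses. This can only lower the probabilities in Lemma 1, so
$$\|\phi_\ell-H_S\phi_\ell\|_{L^1(\mu)}\le\delta\qquad\text{for all }\ell .$$

Classify the lines by the vector $(\lfloor\phi_\ell(h)/\delta\rfloor)_{h\in S}$, and let $\mathcal R$ contain one line from each class. Then
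$$\ln|\mathcal R|\le k\ln(1+1/\delta). \tag{B.2}$$
If $\ell'\in\mathcal R$ represents $\ell$, then $|H_S\phi_\ell-H_S\phi_{\ell'}|\le\delta$ at every bus. So $\phi_\ell$ is within $2\delta$ of $H_S\phi_{\ell'}$ and within $3\delta$ of $\phi_{\ell'}$ in $L^1(\mu)$. To reach error $10\delta$, it is enough to apply Lemma 2 to either of the families
$$\{\phi_\ell:\ell\in\mathcal R\}\qquad\text{or}\qquad\{H_S\phi_\ell:\ell\in\mathcal R\}.$$

**Networks on surfaces.** We use the first family. The next lemma uses the index count of Banchoff (1967), which Gortler et al. (2006) applied to harmonic embeddings. It is related to the inequalities between area and curvature in Burago and Zalgaller (1988).

**Lemma 3.** *Let the network be a simplicial triangulation of the closed orientable surface of genus $g$. Let $\ell,\ell'$ be lines such that $\phi_\ell$ takes distinct values at adjacent buses. Extend $\phi_\ell$ and $\phi_{\ell'}$ affinely over the triangles. If $t,t'$ are independent and uniform on $[0,1]$, then the level sets $\{\phi_\ell=t\}$ and $\{\phi_{\ell'}=t'\}$ have at most $9(1+g)$ common points in expectation.*

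*Proof.* Put $G=(\phi_\ell,\phi_{\ell'})$, which maps the surface into $[0,1]^2$. Let $J$ be the number of triangles. The Euler characteristic is $\chi=N-J/2=2-2g$.

Consider a bus $v$ and a direction $\theta\in[0,\pi)$ that is parallel to no edge image. Draw the line through $G(v)$ in direction $\theta$. Let $\sigma_v(\theta)$ be the number of triangles at $v$ whose other two vertices have images on opposite sides of this line. This is the number of side changes around the cycle of neighbors of $v$, so it is even. Put
$$\kappa_v(\theta)=\sigma_v(\theta)/2-1\ge-1 .$$

If $v$ is not an endpoint of $\ell$ or $\ell'$, then $G(v)$ is a convex combination of the images of its neighbors. These cannot all lie on one side of the line, so $\kappa_v(\theta)\ge0$.

For a fixed $\theta$, each triangle is counted at exactly one of its vertices. Hence $\sum_v\kappa_v(\theta)=-\chi$. At most four terms are negative, so
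$$\sum_v\kappa_v(\theta)^+\le4-\chi. \tag{B.3}$$

Now take $P=(t,t')$ on none of the lines spanned by edge images. Let $I(P)$ be the number of triangles whose image contains $P$. It equals the number of common points of the two level sets. Let $\theta_v(P)$ be the direction of the line through $G(v)$ and $P$.

We count again, using at each bus $v$ the direction $\theta_v(P)$. A triangle whose image contains $P$ is counted at all three vertices. Any other triangle is counted exactly once, at the middle vertex as seen from $P$. Thus $\sum_v\sigma_v(\theta_v(P))=J+2I(P)$, that is,
$$I(P)=\chi+\sum_v\kappa_v(\theta_v(P)).$$

Integrate the term for $v$ in polar coordinates about $G(v)$. Each chord of the unit square through $G(v)$ has length at most $\sqrt2$, so the integral of the distance from $G(v)$ along it is at most 1. Therefore
$$\int_{[0,1]^2}\kappa_v(\theta_v(P))^+\,dP\le\int_0^\pi\kappa_v(\theta)^+\,d\theta .$$
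By (B.3), $\mathbb E\,I(P)\le\chi+\pi(4-\chi)\le9(1+g)$. ∎

**Lemma 4.** *Suppose that the network embeds in the orientable surface of genus $g$, and let $\mathcal F$ be any family of its functions $\phi_\ell$. For every $y$ and every $0<\rho\le1$, the buses can be covered by $O\big((1+g)\rho^{-2}\log^2(2(1+g)/\rho)\big)$ sets of $d_y$-diameter at most $\rho$.*

*Proof.* Let $Y$ be a maximal set of buses with pairwise distances greater than $\rho/2$. The balls of radius $\rho/2$ around $Y$ cover all buses, so it suffices to bound $|Y|$. We may assume $|Y|\ge2$ and $N\ge3$.

We first reduce to the setting of Lemma 3. Take an embedding of least genus, whose faces are discs. Add buses and lines inside the faces to obtain a simplicial triangulation, and give the new lines very small susceptances. This changes each original $\phi_\ell$ on the original buses by arbitrarily little, so $Y$ remains separated.

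The difference of $\phi_\ell$ across any line is a rational function of the susceptances. It is not identically zero. Indeed, the triangulation is 2-connected, so that line and $\ell$ lie on a common cycle, and the difference is nonzero when the susceptances off this cycle are negligible. After a further small perturbation, every $\phi_\ell$ therefore takes distinct values at adjacent buses.

A *random cut* is a level set $\{\phi_\ell=t\}$, with $\ell$ drawn from $y$ and $t$ uniform on $[0,1]$. It separates $v$ from $v'$ with probability $d_y(v,v')$. Following the sampling argument of Dudley (1978), draw
$$m=\lceil4\rho^{-1}\ln|Y|\rceil\le6\rho^{-1}\ln|Y|$$
independent cuts. With probability at least $1-\binom{|Y|}{2}e^{-m\rho/2}\ge1/2$, they separate all pairs in $Y$. In that event their complement has at least $|Y|$ components.

Almost surely, each cut is a union of disjoint closed curves, the crossings between cuts are transversal, and no three cuts meet. Both sides of a cut are connected, by Appendix A.1. Comparing Euler characteristics shows that a cut has at most $1+g$ curves.

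If there are $X$ crossings in total, the union of the cuts is a graph of cycle rank at most $X+(1+g)m$. The complement of a graph in a closed connected surface has at most one more component than the cycle rank of the graph. Lemma 3 now gives
$$\frac{|Y|}{2}\le1+(1+g)m+9(1+g)\binom m2\le5(1+g)m^2 .$$
Hence $|Y|\le360(1+g)\rho^{-2}\ln^2|Y|$, which implies the stated bound. ∎

By Lemma 4 and (B.2), Lemma 2 applies with $K=O\big((1+g)\delta^{-2}\log^2((1+g)/\delta)\big)$. This proves statement 2.

**General networks.** We use the second family. The next lemma combines (A.2) with the classical expansion of minors over spanning trees (see Maurer, 1976).

**Lemma 5.** *Fix a bus $h_0$. Every minor of the matrix $\big(\phi_\ell(v)-\phi_\ell(h_0)\big)_{\ell,\,v\ne h_0}$ has absolute value at most 1.*

*Proof.* Let $A$ be the line–bus incidence matrix without the column $h_0$, and let $B=\mathrm{diag}(B_\ell)$. The PTDF matrix with reference bus $h_0$ is $\Psi=BA(A^\top BA)^{-1}$.

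Take a set $E$ of lines and a set $C$ of buses of the same size. Form $\tilde A$ from $A$ by replacing the columns in $C$ with the unit vectors of the lines in $E$. Since $\Psi^\top A=I$, the Cauchy–Binet formula gives
$$\pm\det\Psi_{E,C}=\det(\Psi^\top\tilde A)=\frac{\sum_T\big(\prod_{\ell\in T}B_\ell\big)\det A_T\,\det\tilde A_T}{\sum_T\prod_{\ell\in T}B_\ell},$$
where $T$ ranges over the spanning trees.

The matrix $[A\ I]$ is totally unimodular, so $\det A_T$ and $\det\tilde A_T$ lie in $\{0,\pm1\}$. Moreover, $\det\tilde A_T=0$ unless $E\subseteq T$. By (A.2),
$$|\det\Psi_{E,C}|\le\Pr(E\subseteq T)\le\prod_{\ell\in E}p_\ell .$$
Dividing row $\ell$ by $p_\ell$ proves the lemma. ∎

**Lemma 6.** *Let $\mathcal F=\{H_S\phi_\ell:\ell\in\mathcal R\}$ and $j=k-1$. For every $y$, the buses can be covered by at most $13^j$ sets of $d_y$-diameter at most $\delta$.*

*Proof.* Fix $h_0\in S$. Represent bus $v$ by $w_v=(w_{vh})_{h\in S\setminus\{h_0\}}$, which lies in the unit $\ell_1$-ball of $\mathbb R^j$. Put
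$$a_\ell=\big(\phi_\ell(h)-\phi_\ell(h_0)\big)_{h\in S\setminus\{h_0\}},\qquad Q=\frac1jI+\sum_\ell y_\ell\,a_\ell a_\ell^\top,\qquad \|w\|_Q=\sqrt{w^\top Qw}.$$
By the Cauchy–Schwarz inequality, $d_y(v,v')\le\|w_v-w_{v'}\|_Q$ and $\|w\|_1\le j\|w\|_Q$.

Expand $\det(jQ)$ in principal minors, and apply the Cauchy–Binet formula and Lemma 5. Since $\sum_{|E|=i}\prod_{\ell\in E}y_\ell\le1/i!$, we obtain
$$\det(jQ)\le\sum_{i=0}^j\binom ji\frac{j^i}{i!}\le(2e)^j .$$
The Euclidean unit ball has volume at least $(2/\sqrt j)^j$. Hence a $Q$-ball of radius $\delta/4$ has volume at least $\big(\delta/(2\sqrt{2e})\big)^j$.

Take a maximal set of points $w_v$ with pairwise $Q$-distances greater than $\delta/2$. The $Q$-balls of radius $\delta/4$ around them are disjoint. They lie in the $\ell_1$-ball of radius $1+j\delta/4$, whose volume is at most $\big(2e(1+j\delta/4)/j\big)^j$. As $j\delta\ge9$, the number of points is at most
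$$\Big(4e\sqrt{2e}\,\Big(\frac1{j\delta}+\frac14\Big)\Big)^j\le13^j .$$
By maximality, the $Q$-balls of radius $\delta/2$ around these points give the required cover. ∎

By Lemma 6 and (B.2), Lemma 2 applies with $K=13^{k-1}/\delta=\exp(O(1/\delta))$. This proves statement 3. ∎

### Proof of Theorem 4

Call a price vector $\pi^\star$ *supporting* if
$$-\sum_v\pi^\star_vx_v\le-\sum_v\pi^\star_vx^0_v\le2$$
for all balanced bus injections $x$ that respect the line limits. The base transfer itself respects these limits, because $p_\ell\le1$. Put $\gamma=1/(5n)$, and say that $\pi$ *matches* $\pi^\star$ at $v$ if $|\pi_v-\pi^\star_v|<2\gamma$.

**Lemma 7.** *If $U$ is $\varepsilon$-efficient and $\pi^\star$ is supporting, then some $\pi\in U$ matches $\pi^\star$ at more than nine tenths of the test buses.*

*Proof.* Place a seller of 2 units at the first spine bus and a buyer of 2 units at the last. Each bids the local value of $\pi^\star$. At each test bus $v$, place a seller with marginal cost $\pi^\star_v-\gamma$ and a buyer with marginal value $\pi^\star_v+\gamma$, each of capacity $m_v$. These bids are regular.

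Let $q_v^s$ and $q_v^b$ be the quantities of the seller and the buyer at test bus $v$. Then
$$W(x)=-\sum_v\pi^\star_vx_v+\gamma\sum_{v\text{ test}}(q^s_v+q^b_v).$$
The base transfer, together with full local trade, maximizes both terms. Hence $W^\star\le2+\gamma r$, and every feasible $x$ satisfies
$$W^\star-W(x)\ge\gamma\sum_{v\text{ test}}\big((m_v-q^s_v)+(m_v-q^b_v)\big).$$

If $\pi_v\ge\pi^\star_v+2\gamma$, the buyer at $v$ has lost opportunity cost at least $\gamma q^b_v$. If $\pi_v\le\pi^\star_v-2\gamma$, the seller has lost opportunity cost at least $\gamma q^s_v$. So each unmatched test bus contributes at least $\gamma m_v$ to the left side of (1).

If at least one tenth of the test buses were unmatched, that side would be at least $\gamma r/20=r/(100n)$. But $n\le r/(400\varepsilon)$ and $\varepsilon\le1/100$ give
$$\varepsilon W^\star\le2\varepsilon+\frac{\varepsilon r}{5n}\le\frac{r}{200n}+\frac r{500n}<\frac r{100n}.$$
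So the prices $\pi\in U$ that satisfy (1) have the required property. ∎

Below we use the bound $\sum_{i\le\alpha n}\binom ni\le2^{\mathsf h(\alpha)n}$ for $\alpha\le1/2$, where $\mathsf h$ is the binary entropy. Note that $\mathsf h(1/10)<0.47$ and $\mathsf h(1/5)<3/4$.

**The path.** For $a\in\{0,1\}^n$, put
$$\pi^\star_0=0,\qquad \pi^\star_j=\frac{j-1+a_j}{n}\quad(1\le j\le n),\qquad \pi^\star_{n+1}=1 .$$
These prices are nondecreasing, and $x^0$ saturates every line. Hence $\pi^\star$ is supporting.

If $\pi$ matches $\pi^\star$ at $j$, then the sign of $\pi_j-(j-\frac12)/n$ determines $a_j$. Adding a small constant to $\pi$ makes all $n$ signs nonzero and keeps the matches. If $\dim U=k$, these $n$ hyperplanes cut $U$ into at most $\sum_{i\le k}\binom ni$ open cells.

By Lemma 7, every $a$ is within Hamming distance $n/10$ of the sign pattern of some cell. If $k\le n/10$, this gives $2^n\le2^{2\mathsf h(1/10)n}$, a contradiction. This proves statement 1.

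**Prices on the fan and the mesh.** For the spine line $j$, directed from $j-1$ to $j$, put $\pi^j=\psi_j(0)-\psi_j$. For balanced $x$, the quantity $-\sum_v\pi^j_vx_v$ is the flow on line $j$. The base transfer brings this flow to its limit, which is at most 2. So $\pi^j$ is supporting.

As $\beta\to0$, the value of $\pi^j$ at spine bus $i$ tends to 1 if $i\ge j$ and to 0 otherwise. Off the spine, $\pi^j$ is harmonic. Fix $\beta$ so small that every $\pi^j$ is within $1/(10n)$ of its limit at every test bus.

If two test buses have limits that differ by at least $1/n$, their values of $\pi^j$ differ by at least $4\gamma$. One zonal price then cannot match $\pi^j$ at both.

**The fan.** The limits are linear along the rim and along each spoke. Consider the test bus $j$ steps from the rim on spoke $i$. With $u=(2i-1)/n$ and $t=j/n\le1/2$, the limits there are
$$\pi^1\to t+(1-t)u,\qquad \pi^2\to t .$$
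Two test buses with different $j$ differ by at least $1/n$ in the second limit. Two with the same $j$ and different $i$ differ by at least $1/n$ in the first.

Apply Lemma 7 to $\pi^1$ and to $\pi^2$. More than $\frac45q^2$ test buses are matched in both cases, and no two of them can share a zone. This proves statement 2.

**The mesh.** At test bus $a$, the limit of $\pi^j$ is
$$\sum_{i\ge j}\big(F_a(i)-F_a(i+1)\big)=F_a(j)=\frac{n-j+a_j}{n}.$$
Apply Lemma 7 to each $\pi^j$. Within a zone $Z$, all test buses matched for $\pi^j$ have the same bit $a_j$. Call this bit $z_j(Z)$, choosing it arbitrarily if no bus of $Z$ is matched.

For each $j$, fewer than one tenth of the test buses disagree with their zone in bit $j$. So the average Hamming distance from $a$ to the vector $z(Z)$ of its zone is below $n/10$. By Markov's inequality, at least half of the $2^n$ test buses are within distance $n/5$ of that vector.

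With $k$ zones, this gives $2^{n-1}\le k\,2^{\mathsf h(1/5)n}$. Hence $k\ge2^{n/4-1}$, which proves statement 3. ∎
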